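\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ex}{\mathbf{e}}

\title[Solutions with small $x_3$: a short proof]{Solutions of $x_1^2+x_2^2-x_3^2=n^2$ with small $x_3$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

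\begin{document}
\begin{abstract}
Baier obtained an asymptotic formula, with a secondary term and error $O(n^{5/4+\eta}M^{-1/2})$, for the smoothly weighted number of integer points on $x_1^2+x_2^2-x_3^2=n^2$ with $x_3\ll M\le n$ of prescribed parity. We give a much shorter proof of the full statement. The main term is a single residue. The error term comes from one lemma on the congruence $ad\equiv g\bmod B$, which needs only Weil's bound, the Cauchy--Schwarz inequality and Parseval's identity. The proof uses no reciprocity, dyadic decomposition, truncation of frequencies, phase analysis or spectral theory.
\end{abstract}
\maketitle

\section{Introduction}
The problem of counting integer points on the hyperboloid
\[
x_1^2+x_2^2-x_3^2=D
\]
with $x_3$ of smaller order than $\sqrt D$ was taken up by Friedlander and Iwaniec \cite{FrIw}, who dealt with square-free $D\equiv5\bmod8$. Baier \cite{B24} considered $D=n^2$, and in \cite{B26} he corrected the main term of \cite{B24} and proved the theorem below. We write $r(N)$ for the number of $(x_1,x_2)\in\Z^2$ with $x_1^2+x_2^2=N$, and $\chi$ for the odd character modulo $4$. Set
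\[
\lambda(n)=\sum_{\substack{j\mid n\\ j\ \mathrm{odd}}}\frac{\Lambda(j)}j,\qquad
c_0=\gamma+\frac{L'(1,\chi)}{L(1,\chi)}+\frac{\log2}3-2\frac{\zeta'(2)}{\zeta(2)}.
\]

\begin{theorem}[{Baier \cite[Theorem~1]{B26}}]\label{mainthm}
Fix $\eta>0$ and a smooth function $\Phi:\R\to\C$ supported in $[-2,2]$. Suppose that the integers $n\ge2$ and $e\in\{0,1\}$ are not both even, and let $\epsilon$ be $1$ if both are odd and $0$ if not. Then, uniformly for $1\le M\le n$,
\begin{equation}\label{mainformula}
\begin{split}
\sum_{x\equiv e\bmod2}\Phi\Big(\frac xM\Big)r(n^2+x^2)
={}&\frac4\pi\int_\R\Phi\Big(\frac xM\Big)\Big(\log\sqrt{n^2+x^2}+c_0-\frac\epsilon2\log2-\lambda(n)\Big)\dd x\\
&+O_{\Phi,\eta}\Big(n^{3/4+\eta}+\frac{n^{5/4+\eta}}{M^{1/2}}\Big).
\end{split}
\end{equation}
\end{theorem}

The error is $o(M)$ in the range $M\ge n^{5/6+\varepsilon}$. Our purpose is to give a simpler proof of Theorem~\ref{mainthm}. Weil's bound is its only deep input, and no result of \cite{B24,B26} is assumed.

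\begin{remark}[The earlier proofs]\label{compare}
We know of two other proofs. In \cite{B26} the error term is treated by Poisson summation in $x$, a dyadic decomposition, a symmetrisation, reciprocity and a second Poisson summation. The resulting complete sums are identified as Kloosterman sums in two parity cases. Both dual sums are truncated, the second by an oscillatory integral lemma of Blomer, Khan and Young, and Plancherel's formula is then applied. Here all of this is replaced by Lemma~\ref{hyperbola} and a chain rule computation. The lattice point count and the partial summations behind the main term of \cite{B26} are replaced by one contour shift.

The second proof, also due to Baier \cite{BSp}, gives the stronger error term $O(n^{1+7/64+\eta}M^{-1/2})$. It relies on a regularised spectral expansion for two Fuchsian groups, the spectral large sieve and the Kim--Sarnak bound.
\end{remark}

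\subsection{Sources of the ideas}
From \cite{B26} we take the starting point: the factorisation of $n+ix$ in $\Z[i]$, followed by M\"obius inversion and a symmetric smooth cut-off. Proposition~\ref{identity} is the identity used there, with other generators and a shorter proof. The Dirichlet series $D(s)$ below is also from \cite{B26}, as is the insight that the exponent $5/6$ comes from a mean square over a dual variable.

Counting solutions of a determinant equation by Kloosterman sums goes back to Estermann \cite{Es}; see \cite{GG} for a recent account. Hooley \cite{Ho} brought Kloosterman sums to bear on divisors of quadratic polynomials, and Bykovskii \cite{By} and Ustinov \cite{Us} counted solutions of $ad\equiv g\bmod B$ under a curve. Lemma~\ref{hyperbola} is a smooth relative of their results. The inequality \eqref{carlson} in its proof is Carlson's \cite{Ca}, with Hardy's argument \cite{Ha}. Evaluating a smoothed divisor sum with an even Mellin kernel is the usual device of approximate functional equations \cite[\S5.2]{IK}.

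The simplification rests on two observations. First, if the Gaussian divisor $a+bi$ is normalised to have $b$ even, then divisibility and parity together become one congruence $ad\equiv g\bmod2b$. Second, Carlson's inequality then gives the required saving from upper bounds for derivatives alone, so that the sizes of the individual frequencies never have to be determined.

\subsection*{Plan of the proof}
\begin{enumerate}[leftmargin=*]
\item \emph{Algebraic reduction} (Section~\ref{sec:alg}). We express $r(n^2+x^2)$ as a sum over Gaussian divisors $a+bi$ of norm $O(n)$.
\item \emph{The main term} (Section~\ref{sec:main}). We replace each divisibility condition by its density and compute a residue.
\item \emph{The error term} (Section~\ref{sec:err}). For each fixed $b$, Lemma~\ref{hyperbola} bounds the cost of this replacement.
\end{enumerate}

\section{Notation and tools}\label{sec:not}
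Put $T=n/M$, so that $1\le T\le n$, and assume as we may that $\eta\le1$. Implied constants may depend on $\Phi$ and $\eta$. We write $\ex(t)=\exp(2\pi it)$, and $\tau$ is the divisor function. Weil's bound \cite[Cor.~11.12]{IK} states that, for integers $l,h$ and $B\ge1$,
\begin{equation}\label{weil}
S(l,h;B)=\sum_{\substack{a\bmod B\\ (a,B)=1}}\ex\Big(\frac{la+h\bar a}B\Big)
\quad\text{satisfies}\quad |S(l,h;B)|\le\tau(B)(l,h,B)^{1/2}B^{1/2},
\end{equation}
where $a\bar a\equiv1\bmod B$. We also use the bound $\tau(N)\ll N^\eta$, Jacobi's formula $r(N)=4\sum_{d\mid N}\chi(d)$, and the polynomial growth of $\zeta(s)$ and $L(s,\chi)$ in vertical strips.

Choose an even smooth function $\psi$, supported in $[-\log2,\log2]$, with $\int\psi=1$, and define
\[
W(t)=\int_{\log t}^\infty\psi(z)\dd z\quad(t>0),\qquad H(s)=\int_\R\psi(z)\exp(sz)\dd z .
\]
Then $W(t)=0$ for $t\ge2$. The function $H$ is entire and even, decays rapidly in vertical strips, and has $H(0)=1$. Since $\psi$ is even and $H(s)/s$ is the Mellin transform of $W$,
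\begin{equation}\label{W}
W(t)+W(1/t)=1,\qquad W(t)=\frac1{2\pi i}\int_{(1)}H(s)t^{-s}\frac{\dd s}s .
\end{equation}

\section{Algebraic reduction}\label{sec:alg}
Call an ideal of $\Z[i]$ \emph{odd} if its norm is odd, and \emph{primitive} if no rational integer greater than $1$ divides it. Exactly two generators of an odd ideal have even imaginary part, and they differ by a sign. So each primitive odd ideal has exactly one generator in
\[
\cP=\{1\}\cup\{a+bi:\ a\in\Z,\ b\ge2\text{ even},\ (a,b)=1\},
\]
and every element of $\cP$ generates such an ideal. Below, $c$ and $k$ always denote odd positive integers, and
\[
X=X(x)=2^{-\epsilon/2}\sqrt{n^2+x^2}.
\]

\begin{proposition}\label{identity}
For $x\equiv e\bmod2$,
\[
r(n^2+x^2)=8\sum_{c,k}\mu(c)\sum_{\substack{\alpha\in\cP\\ ck\alpha\mid n+ix}}W\Big(\frac{ck^2|\alpha|^2}X\Big).
\]
\end{proposition}
\begin{proof}
Let $w=n+ix$. A primitive odd ideal is obtained by choosing, for each split prime $(p)=\fp\bar\fp$, a power of $\fp$ or a power of $\bar\fp$. If $\fp^f\,\|\,w$ and $\bar\fp^{f'}\,\|\,w$, then $1+f+f'$ of these choices divide $w$, and $f+f'$ is the exponent of $p$ in $|w|^2$. Inert primes have even exponent in $|w|^2$. By Jacobi's formula, $r(|w|^2)/4$ is therefore the number of primitive odd ideals dividing $w$. M\"obius inversion gives
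\[
r(|w|^2)=4\sum_{c\mid w}\mu(c)\,\#\{\fd\text{ odd}:\ \fd\mid w/c\}.
\]
Since $2^\epsilon\,\|\,n^2+x^2$, the largest odd ideal dividing $w/c$ has norm $(X/c)^2$. Passing from a divisor $\fd$ of this ideal to its complementary divisor inverts the number $c\,\Nm\fd/X$. By \eqref{W}, the number of $\fd$ thus equals $2\sum_\fd W(c\,\Nm\fd/X)$. Finally, $\fd=(k\alpha)$ for a unique $k$ and a unique $\alpha\in\cP$.
\end{proof}

Let $\cS$ be the left-hand side of \eqref{mainformula}. Insert Proposition~\ref{identity} and write $n=ckm$, $x=cky$. This gives
\begin{equation}\label{S}
\cS=8\sum_{ck\mid n}\mu(c)\sum_{\alpha\in\cP}\ \sum_{\substack{y\equiv e\bmod2\\ \alpha\mid m+iy}}F(|\alpha|^2,y),
\qquad
F(q,y)=\Phi\Big(\frac{Ty}m\Big)W\Big(\frac{2^{\epsilon/2}kq}{\sqrt{m^2+y^2}}\Big),
\end{equation}
where $m$ and $F$ depend on $c$ and $k$. Define $\cM$ by replacing the sum over $y$ in \eqref{S} with
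\begin{equation}\label{mean}
\frac1{2|\alpha|^2}\int_\R F(|\alpha|^2,y)\dd y,
\end{equation}
and put $\cE=\cS-\cM$.

\section{The main term}\label{sec:main}
\begin{proposition}\label{mainterm}
$\displaystyle\cM=\frac4\pi\int_\R\Phi\Big(\frac xM\Big)\big(\log X+c_0-\lambda(n)\big)\dd x+O(n^{3/4+\eta})$.
\end{proposition}
\begin{proof}
Return to the variable $x=cky$ in \eqref{mean} and apply the Mellin formula \eqref{W}. We obtain
\[
\cM=4\int_\R\Phi\Big(\frac xM\Big)\,\frac1{2\pi i}\int_{(1)}A(s)D(1+s)H(s)X^s\frac{\dd s}s\dd x,
\]
where
\[
A(s)=\sum_{ck\mid n}\frac{\mu(c)}{c^{1+s}k^{1+2s}},\qquad
D(s)=\sum_{\alpha\in\cP}|\alpha|^{-2s}=\prod_{p\equiv1\bmod4}\frac{1+p^{-s}}{1-p^{-s}}=\frac{\zeta(s)L(s,\chi)}{(1+2^{-s})\zeta(2s)}.
\]
The Euler product comes from the description of primitive odd ideals in the proof of Proposition~\ref{identity}.

\emph{The contour shift.} Move the contour to $\Re s=-1/4$. In the half-plane $\Re s\ge-1/4$, the reciprocal of $(1+2^{-1-s})\zeta(2+2s)$ is bounded and $|A(s)|\le\tau(n)^2$. So the only pole crossed is $s=0$. As $X\ge n/\sqrt2$, the new line contributes $O(M\tau(n)^2n^{-1/4})=O(n^{3/4+\eta})$ to $\cM$.

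\emph{The residue.} We have $H(s)=1+O(s^2)$. The expansion $\zeta(1+s)=s^{-1}+\gamma+O(s)$ and the values $L(1,\chi)=\pi/4$, $\zeta(2)=\pi^2/6$ give
\[
D(1+s)=\frac1{\pi s}\big(1+c_0s+O(s^2)\big).
\]
For each $j\ge1$, the sum $\sum_{k\mid j}\mu(j/k)k^{-s}$ equals $\mathbf 1_{j=1}-s\Lambda(j)+O_j(s^2)$. Grouping the terms of $A$ by $j=ck$, we find $A(0)=1$ and $A'(0)=-\lambda(n)$. Hence the residue is $(\log X+c_0-\lambda(n))/\pi$.
\end{proof}

\section{The error term}\label{sec:err}
\begin{lemma}\label{hyperbola}
Let $B\ge1$ and $g$ be integers, and let $T,U\ge1$. Let $\phi(u,v)$ be a smooth compactly supported function on $\R^2$ which vanishes for $|u|>U$ and satisfies, uniformly in $u$,
\begin{equation}\label{hyp}
\int_\R\Big(|\partial_v^\nu\phi|+\frac1T|\partial_u\partial_v^\nu\phi|\Big)\dd v\ll T^{\nu-1}\qquad(\nu=1,2).
\end{equation}
Then
\begin{equation}\label{discrepancy}
\sum_{\substack{a\in\Z\\ (a,B)=1}}\Bigg(\sum_{\substack{d\in\Z\\ ad\equiv g\bmod B}}\phi\Big(\frac aB,\frac dB\Big)-\int_\R\phi\Big(\frac aB,v\Big)\dd v\Bigg)\ll U(TB)^{1/2+\eta}(g,B)^{1/2}.
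\end{equation}
\end{lemma}
\begin{proof}
Expand the periodisation of $\phi$ in a Fourier series:
\[
\sum_{j,j'\in\Z}\phi(u+j,v+j')=\sum_{h\in\Z}P_h(u)\ex(hv),
\]
where
\[
P_h(u)=\sum_{j\in\Z}\int_\R\phi(u+j,v)\ex(-hv)\dd v=\sum_{l\in\Z}p_{l,h}\,\ex(lu).
\]
Evaluate this at $(a/B,g\bar a/B)$ and sum over the reduced classes $a\bmod B$. The term $h=0$ gives the integrals in \eqref{discrepancy}, so the left-hand side of \eqref{discrepancy} equals
\begin{equation}\label{dual}
\sum_{h\ne0}\sum_{l\in\Z}p_{l,h}\,S(l,gh;B).
\end{equation}

Let $h\ne0$. Only $O(U)$ values of $j$ contribute to $P_h(u)$. Integrating by parts in $v$ once or twice and using \eqref{hyp}, we get
\[
|P_h(u)|+T^{-1}|P_h'(u)|\ll U\min\big(|h|^{-1},Th^{-2}\big)\le UT^\eta|h|^{-1-\eta}.
\]
By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{carlson}
\begin{split}
\sum_l|p_{l,h}|&\le\Big(\sum_l\frac1{1+l^2/T^2}\Big)^{1/2}\Big(\int_0^1\Big(|P_h|^2+\frac{|P_h'|^2}{(2\pi T)^2}\Big)\dd u\Big)^{1/2}\\
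&\ll UT^{1/2+\eta}|h|^{-1-\eta}.
\end{split}
\end{equation}
Now bound the Kloosterman sums in \eqref{dual} by \eqref{weil}, with $(l,gh,B)\le(g,B)(h,B)$. The lemma follows, since
\[
\sum_{h\ne0}\frac{(h,B)^{1/2}}{|h|^{1+\eta}}\le\sum_{t\mid B}t^{1/2}\sum_{\substack{h\ne0\\ t\mid h}}|h|^{-1-\eta}\ll\tau(B).\qedhere
\]
\end{proof}

\begin{proposition}\label{errorprop}
$\cE\ll n^{3/4+3\eta}\,T^{1/2}$.
\end{proposition}
\begin{proof}
Fix $c$ and $k$ with $ck\mid n$, and put $Y=m/T\le m$. On the support of $F$ we have $|y|\le2Y$ and $q<5m$. The second factor of $F$ is a function of $\log q-\frac12\log(m^2+y^2)$ whose derivatives are bounded independently of $k$. Also $\partial_y^\nu\log(m^2+y^2)\ll_\nu m^{-\nu}$ for $\nu\ge1$. Hence
\begin{equation}\label{Fbounds}
|\partial_y^\nu F|+|q\,\partial_q\partial_y^\nu F|\ll Y^{-\nu}\qquad(1\le\nu\le3).
\end{equation}
For $\alpha=1$, the sum over $y$ in \eqref{S} is a Riemann sum for \eqref{mean}, with error $\ll\int|\partial_yF(1,y)|\dd y\ll1$. The remaining $\alpha=a+bi$ have $b$ even with $2\le b<\sqrt{5m}$, and $(a,2b)=1$. We fix $b$.

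\emph{The congruence.} The equation $m+iy=(a+bi)(d+ti)$ says that
\[
m=ad-bt,\qquad y=at+bd.
\]
Here $y\equiv t\bmod2$, because $a$ is odd and $b$ is even. The integers $y$ counted in \eqref{S} therefore correspond bijectively to the integers $d$ with
\[
ad\equiv m+eb\bmod2b,\qquad\text{via}\qquad y=\frac{(a^2+b^2)d-am}b.
\]
Accordingly we take $B=2b$, $g=m+eb$, and
\[
\phi(u,v)=F(q,y),\qquad\text{where}\quad q=b^2(1+4u^2),\quad y=2qv-2mu.
\]
Then $\phi(a/B,d/B)$ is the summand in \eqref{S}, and $\int\phi(a/B,v)\dd v$ equals \eqref{mean}. So the contribution of $b$ to $\cE$ is $8\mu(c)$ times the left-hand side of \eqref{discrepancy}.

\emph{The hypotheses of Lemma~\ref{hyperbola}.} The function $\phi$ is smooth and compactly supported, and $q<5m$ allows us to take $U=\sqrt{5m}/b$. Put $\theta=(\partial_uq)/q=8u/(1+4u^2)$. Then $|\theta|\le2$ and $|u\theta|\le2$, so on the support of $\phi$,
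\[
\partial_uy=\theta\,(y+2mu)-2m\ll m=TY.
\]
For $\nu=1,2$, the chain rule and \eqref{Fbounds} now give
\begin{align*}
\partial_v^\nu\phi&=(2q)^\nu\partial_y^\nu F\ll(q/Y)^\nu,\\
\partial_u\partial_v^\nu\phi&=(2q)^\nu\big(\theta\,(\nu+q\partial_q)\partial_y^\nu F+(\partial_uy)\,\partial_y^{\nu+1}F\big)\ll T(q/Y)^\nu.
\end{align*}
For fixed $u$, the variable $v$ is confined to an interval of length $2Y/q$. As $q/Y<5T$, this proves \eqref{hyp}.

\emph{Summation.} We have $(g,B)\le2(m,b)$. By Lemma~\ref{hyperbola}, the pair $(c,k)$ contributes to $\cE$ an amount
\[
\ll1+m^{1/2+\eta}T^{1/2+\eta}\sum_{b<\sqrt{5m}}\frac{(m,b)^{1/2}}{b^{1/2}}\ll\tau(m)\,m^{3/4+\eta}T^{1/2+\eta}.
\]
In the last step we used that the $b$ with $(m,b)=t$ contribute at most $\sum_{b'<\sqrt{5m}}b'^{-1/2}\ll m^{1/4}$, for each $t\mid m$. There are at most $\tau(n)^2$ pairs $(c,k)$, and $m,T\le n$. The proposition follows.
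\end{proof}

\section{Proof of Theorem~\ref{mainthm}}
Add Propositions~\ref{mainterm} and~\ref{errorprop}. Since $\log X=\log\sqrt{n^2+x^2}-\frac\epsilon2\log2$ and $n^{3/4}T^{1/2}=n^{5/4}M^{-1/2}$, this is \eqref{mainformula} with $3\eta$ in place of $\eta$. As $\eta$ was arbitrary, the theorem is proved.\qed

\section{Remarks on the method}
\begin{enumerate}[leftmargin=*]
\item \emph{The exponent.} For fixed $b$, the variable $a$ runs through $O(\sqrt n/b)$ periods modulo $2b$. Up to common divisors and powers $n^\eta$, each period costs $b^{1/2}$ in \eqref{weil} and $T^{1/2}$ in \eqref{carlson}. Summing over $b\ll\sqrt n$ gives $n^{3/4}T^{1/2}$. We use no cancellation between different $b$, and we do not recover the stronger error term of \cite{BSp}.
\item \emph{The weight.} No derivative had to be bounded from below. By \eqref{Fbounds}, the constant in \eqref{mainformula} depends on $\Phi$ only through $\max_{0\le\nu\le3}\|\Phi^{(\nu)}\|_\infty$.
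\end{enumerate}

\begin{thebibliography}{99}
\bibitem{B24} S.~Baier, \emph{Solutions of $x_1^2+x_2^2-x_3^2=n^2$ with small $x_3$}, Ramanujan J. \textbf{63} (2024).
\bibitem{B26} S.~Baier, \emph{Solutions of $x_1^2+x_2^2-x_3^2=n^2$ with small $x_3$, revisited}, arXiv:2211.00412, version dated 10 October 2026.
\bibitem{BSp} S.~Baier, \emph{Solutions of $x_1^2+x_2^2-x_3^2=D$ with small $x_3$: a spectral approach}, arXiv:2610.15706.
\bibitem{By} V.~A.~Bykovskii, \emph{Asymptotic properties of integral points $(a_1,a_2)$, satisfying the congruence $a_1a_2\equiv l\,(q)$}, Zap. Nauchn. Sem. LOMI \textbf{112} (1981), 5--25; J. Soviet Math. \textbf{25} (1984), 975--988.
\bibitem{Ca} F.~Carlson, \emph{Une in\'egalit\'e}, Ark. Mat. Astr. Fys. \textbf{25B} (1934), no.~1.
\bibitem{Es} T.~Estermann, \emph{\"Uber die Darstellungen einer Zahl als Differenz von zwei Produkten}, J. Reine Angew. Math. \textbf{164} (1931), 173--182.
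\bibitem{FrIw} J.~B.~Friedlander and H.~Iwaniec, \emph{Small representations by indefinite ternary quadratic forms}, in: Number Theory and Related Fields, Springer Proc. Math. Stat. \textbf{43}, Springer, 2013, 157--164.
\bibitem{GG} S.~Ganguly and R.~Guria, \emph{Lattice points on determinant surfaces and the spectrum of the automorphic Laplacian}, arXiv:2410.04637.
\bibitem{Ha} G.~H.~Hardy, \emph{A note on two inequalities}, J. London Math. Soc. \textbf{11} (1936), 167--170.
\bibitem{Ho} C.~Hooley, \emph{On the number of divisors of quadratic polynomials}, Acta Math. \textbf{110} (1963), 97--114.
\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.
\bibitem{Us} A.~V.~Ustinov, \emph{On the number of solutions of the congruence $xy\equiv l\pmod q$ under the graph of a twice continuously differentiable function}, Algebra i Analiz \textbf{20} (2008), no.~5, 186--216.
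\end{thebibliography}

\end{document}
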